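\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\bR{{\mathbf R}}
\def\bH{{\mathbf H}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\gr{{\rm Gr}}
\def\dlog{{\rm dlog}}
\def\ta{\widetilde{\alpha}}

\begin{document}

\title{The minimal exponent via a Koszul complex on a log resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without Hodge modules, of the theorem of Chen and Musta\c{t}\u{a} that characterizes the minimal exponent of a hypersurface in terms of log forms on a log resolution.
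\end{abstract}

\maketitle

\section{Introduction}

Consider a nonempty hypersurface $Z$ in a smooth, irreducible complex variety $X$ of dimension $n$, and put $U=X\smallsetminus Z$. We fix a log resolution $\pi\colon Y\to X$ of $(X,Z)$ that is an isomorphism over $U$. It is proper, but need not be projective. We write $D=\pi^*(Z)=\sum_ia_iE_i$ and $E=\sum_iE_i$.

For $\alpha\in(0,1)\cap\Q$, the log canonical threshold ${\rm lct}(X,Z)$ exceeds $\alpha$ precisely when the inclusion $\pi_*\omega_Y(-\lfloor\alpha D\rfloor)\subseteq\pi_*\omega_Y$ is an equality. Saito's \emph{minimal exponent} $\ta(Z)$ is a finer invariant, with ${\rm lct}(X,Z)=\min\{\ta(Z),1\}$. Chen and Musta\c{t}\u{a} showed that it is detected in the same way by forms of lower degree.

\begin{thm}[{\cite[Theorem~1.2]{CM}}]\label{thm_main}
Given $\alpha\in(0,1)\cap\Q$ and $p\in\Z_{\geq0}$, consider the natural maps
$$\varphi_q\colon R^q\pi_*\Omega_Y^{n-p}(\log E)\big(-E-\lfloor\alpha D\rfloor\big)\to R^q\pi_*\Omega_Y^{n-p}(\log E)(-E).$$
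\begin{enumerate}
\item[i)] If $\ta(Z)\geq p$, then $\varphi_p$ is injective and all the other $\varphi_q$ are isomorphisms.
\item[ii)] If $\ta(Z)>p$, then $\varphi_p$ is an isomorphism if and only if $\ta(Z)>p+\alpha$.
\end{enumerate}
\end{thm}

In \cite{CM} the hypersurface is taken to be reduced; we will not need this. The proof there starts from Saito's formula for the $V$-filtration of a normal crossing divisor and constructs a filtered resolution of the nearby cycles on $Y$ by relative log forms. This is pushed forward using Saito's direct image theorems for Hodge modules. One then passes from relative to absolute forms, one jump of the $V$-filtration at a time.

The purpose of this note is to give a proof that needs none of these steps. As in \cite{CM}, we start from Saito's description of $\ta(Z)$ by the $V$-filtration. The other tools are the basic properties of this filtration, the logarithmic Akizuki--Nakano vanishing theorem, and Grothendieck duality.

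\medskip

Theorem~\ref{thm_main} is local on $X$. We therefore assume from now on that $X={\rm Spec}(R)$ has algebraic coordinates $x_1,\ldots,x_n$ and that $Z$ is defined by $f\in R$. We put $f_i=\partial f/\partial x_i$ and $g=f\circ\pi$. The $V$-filtration gives ideals $J_k(\beta)\subseteq R$, for $k\in\Z_{\geq0}$ and $\beta\in\Q_{>0}$, whose definition is recalled in Section~\ref{sec_background}. For $\beta\leq1$, the ideal $J_k(\beta)$ is trivial if and only if $\ta(Z)\geq k+\beta$. We will see that these ideals compute all the direct images in question, with no hypothesis on $\ta(Z)$.

\begin{thm}\label{thm_formula}
For $\beta\in\Q_{>0}$ and $p\in\Z_{\geq0}$, let $L_p(\beta)$ be the complex
$$0\to\wedge^p\C^{n+1}\otimes J_0(\beta)\to\wedge^{p-1}\C^{n+1}\otimes J_1(\beta)\to\ldots\to J_p(\beta)\to0,$$
placed in degrees $0,\ldots,p$, whose differential is contraction with $(f_1,\ldots,f_n,f)$. For every $q$, we have an isomorphism
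$$H^q\big(Y,\Omega_Y^{n-p}(\log E)(-\lceil\beta D\rceil)\big)\simeq H^q\big(L_p(\beta)\big).$$
These isomorphisms commute with the maps induced by inclusions when $\beta$ decreases.
\end{thm}

Theorem~\ref{thm_main} follows at once: if $\ta(Z)\geq p$, then only the last term of $L_p(\beta)$ depends on $\beta\in(0,1]$.

To prove Theorem~\ref{thm_formula}, we assemble the sheaves $\Omega_Y^j(\log E)(-\lceil\beta D\rceil)$, for all $j$, in one Koszul complex on $Y\times\A^{n+1}$. By Akizuki--Nakano vanishing, its direct image has no cohomology in positive degrees. The main observation is that the dual complex has the same form, with $-\beta+\epsilon$ in place of $\beta$. Together with a dimension count, this shows that the direct image is a single module without $f$-torsion. This fact takes the place of Saito's strictness theorem. Adding the de Rham differential to the Koszul differential then produces a filtration that satisfies the axioms of the $V$-filtration, and this identifies the module with $\bigoplus_kJ_k(\beta)$.

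Several of the ingredients have antecedents. The complex in Section~\ref{sec_V} is the one used by Musta\c{t}\u{a} and Popa \cite{MP19} to compute Hodge ideals, with the exponent of $f$ replaced by a variable. It is closely related to the relative complex in \cite[Section~4]{CM}. An analogue of Theorem~\ref{thm_formula} for Hodge ideals is due to B.~Chen \cite[Section~3]{Chen}, and Koszul complexes on the $f_i$ are used in the study of higher Du Bois singularities in \cite{MOPW} and \cite{JKSY}. Davis and Yang \cite{DY} also recognize a filtration as the $V$-filtration by checking the axioms, and they deduce a birational formula for the $J_k(\beta)$; their filtration is built from mixed Hodge modules. Pushing forward a $\cD[s]$-module from a resolution and bounding its characteristic variety goes back to Kashiwara \cite{Kashiwara}. The combination of a vanishing theorem with duality is familiar from Hacon's work on generic vanishing \cite{Hacon}.

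Section~\ref{sec_background} collects the known results that we use. We study the Koszul complex in Section~\ref{sec_Koszul} and relate it to the $V$-filtration in Section~\ref{sec_V}. The two theorems are proved in Section~\ref{sec_final}.

\section{Background concerning the $V$-filtration and twisted log forms}\label{sec_background}

We always denote by $\epsilon$ a positive rational number that is small enough with respect to the other data. Unadorned tensor products are over $\C$. We identify $U$ with $\pi^{-1}(U)$, omit $\pi^*$ when pulling back forms, and put $dx=dx_1\wedge\ldots\wedge dx_n$.

Let $\cD$ be the ring of differential operators on $X$ and consider the $\cD[s]$-module $M=R_f[s]f^s$. It carries the automorphism $t$ given by $t\big(h(s)f^s\big)=h(s+1)f^{s+1}$, and we put $\partial_t=-st^{-1}$. In this way $M$ is the direct image of $\cO_X[1/f]$ by the graph embedding of $f$, and $B_f=\bigoplus_{k\geq0}R\,\partial_t^kf^s\subseteq M$ is the direct image of $\cO_X$.

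We need two standard facts about the $V$-filtration $(V^\beta)_{\beta\in\Q}$ of Kashiwara and Malgrange on $M$; see \cite[Section~2]{MP20}, or \cite[Lemmes~3.1.2 and 3.1.7]{Saito88}. First, for $\beta>0$ we have $V^\beta=V^\beta B_f\subseteq B_f$. Second, the $V$-filtration is determined by its axioms. In particular, a decreasing, exhaustive, discrete, and left-continuous filtration $(N^\beta)_{\beta\in\Q}$ of $M$ equals the $V$-filtration if the following hold for all $\beta$:
\begin{enumerate}
\item[a)] $N^\beta$ is a finitely generated $\cD[s]$-submodule of $M$.
\item[b)] $tN^\beta=N^{\beta+1}$.
\item[c)] $s+\beta$ is nilpotent on $N^\beta/N^{\beta+\epsilon}$.
\end{enumerate}
The remaining axiom, $\partial_tN^\beta\subseteq N^{\beta-1}$, follows from a) and b).

For $\beta>0$, let $J_k(\beta)\subseteq R$ be the ideal of the coefficients $h_k$ of the elements $\sum_{i=0}^kh_i\partial_t^if^s$ of $V^\beta$. These are the higher multiplier ideals of \cite{SY}, and for $\beta\leq1$ they are the microlocal multiplier ideals of \cite{Saito16}. Recall that $-\ta(Z)$ is the largest root of $b_f(s)/(s+1)$, where $b_f$ is the Bernstein--Sato polynomial, with $\ta(Z)=\infty$ if there is no root. The following consequence of the theory of the microlocal $b$-function \cite{Saito94} is \cite[(1.3.8)]{Saito16}; see also \cite[Section~6]{MP20}.

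\begin{thm}[Saito]\label{thm_Saito}
For $k\in\Z_{\geq0}$ and $\beta\in(0,1]\cap\Q$, we have $J_k(\beta)=R$ if and only if $\ta(Z)\geq k+\beta$.
\end{thm}

Let $S=\C[\xi_1,\ldots,\xi_n,s]=\bigoplus_mS_m$, with the standard grading, and let $T=R\otimes S$. We filter $\cD[s]$ by order, giving $s$ order $1$. Then $\gr^F\cD[s]=T$, with $\xi_i$ the symbol of $\partial_{x_i}$. We filter $M$ by the degree in $s$. Then $\gr^FM=R_f[s]$, on which $\xi_i$ acts as $sf_i/f$. Since the leading term of $\partial_t^kf^s$ is $(-s/f)^kf^s$, the induced filtration on $V^\beta$ satisfies
\begin{equation}\label{eq_grV}
\gr^FV^\beta=\bigoplus_{k\geq0}J_k(\beta)\cdot(s/f)^k\quad\text{for}\quad\beta>0.
\end{equation}
Here $\xi_i$ and $s$ map $J_k(\beta)$ to $J_{k+1}(\beta)$ by multiplication with $f_i$ and $f$, respectively. In particular, the complex $L_p(\beta)$ is well defined.

\medskip

We now turn to log forms. For every $\beta\in\Q$, of either sign, we put
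$$\cA_\beta^j=\Omega_Y^j(\log E)\big(-\lceil\beta D\rceil\big)\quad\text{and}\quad\beta^*=-\beta+\epsilon.$$
Since $\lceil\beta D\rceil+\lceil\beta^*D\rceil=E$ and $\Omega^n_Y(\log E)=\omega_Y(E)$, the wedge product gives a perfect pairing
\begin{equation}\label{eq_pairing}
\cA_\beta^j\otimes_{\cO_Y}\cA_{\beta^*}^{n-j}\to\omega_Y.
\end{equation}

The next lemma is known, see \cite[Corollary~C]{MP19}. Since the proof there uses Hodge modules, we deduce it instead from the following form of the Akizuki--Nakano theorem \cite[Section~2.1]{AMPW}: if $\pi$ is projective and $B$ is a $\pi$-ample $\Q$-divisor supported on $E$, then
\begin{equation}\label{eq_AN}
R^q\pi_*\Omega_Y^j(\log E)\big(\lceil B\rceil-E\big)=0\quad\text{for}\quad j+q>n.
\end{equation}

\begin{lem}\label{lem_vanishing}
For every $\beta\in\Q$, we have $H^q(Y,\cA_\beta^j)=0$ if $j+q>n$.
\end{lem}

\begin{proof}
If $\pi$ is a composition of blow-ups with centers over $Z$, then there is a $\pi$-ample divisor $H$ supported on $E$. After adding a multiple of $D$, we may assume that every $E_i$ has positive coefficient in $H$. We then apply (\ref{eq_AN}) to $B=-\beta D+\epsilon H$, for which $\lceil B\rceil-E=-\lceil\beta D\rceil$.

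In general, Chow's lemma \cite[Corollaire~5.7.12]{RG} and resolution of singularities give $\mu\colon Y'\to Y$ such that $\pi\circ\mu$ is a log resolution of the above kind. Since $\mu^*\lceil\beta D\rceil\geq\lceil\beta\mu^*D\rceil$, pulling back forms gives a morphism $\cA_\beta^j\to\bR\mu_*\cA_{\beta,Y'}^j$. By (\ref{eq_pairing}), the Grothendieck dual of the corresponding morphism for $\cA_{\beta^*}^{n-j}$ goes in the opposite direction. The composition is an endomorphism of the vector bundle $\cA_\beta^j$ that is the identity on $U$, hence everywhere. Therefore $H^q(Y,\cA_\beta^j)$ is a direct summand of $H^q(Y',\cA_{\beta,Y'}^j)$, and we conclude by the first case.
\end{proof}

\section{A Koszul complex on the log resolution}\label{sec_Koszul}

Consider the log form with coefficients in $S$
$$\sigma=s\,\dlog(g)-\sum_{i=1}^n\xi_i\,dx_i.$$
For $\beta\in\Q$, let $\cK_\beta$ be the complex
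$$0\to S\otimes\cA_\beta^0\xrightarrow{\sigma\wedge-}S\otimes\cA_\beta^1\xrightarrow{\sigma\wedge-}\ldots\xrightarrow{\sigma\wedge-}S\otimes\cA_\beta^n\to0,$$
placed in degrees $-n,\ldots,0$. We give $S_m\otimes\cA_\beta^j$ the \emph{weight} $m+n-j$, which makes $\cK_\beta$ a complex of graded $T$-modules. We may also view it as a complex of vector bundles on $Y\times\A^{n+1}$, which is exact wherever $\sigma$ does not vanish as a log form.

On the affine open set $U$ we have $\sigma=\sum_i(sf_i/f-\xi_i)dx_i$, and the coefficients form a regular sequence. Using $dx$ to trivialize $\omega_U$, we get
\begin{equation}\label{eq_on_U}
\bH^i(U,\cK_\beta)=0\ \text{ for }i\neq0\quad\text{and}\quad\bH^0(U,\cK_\beta)=R_f[s]=\gr^FM.
\end{equation}

\begin{prop}\label{prop_key}
For every $\beta\in\Q$, the following hold:
\begin{enumerate}
\item[i)] $\bH^i(Y,\cK_\beta)=0$ for all $i\neq0$.
\item[ii)] The $T$-module $K_\beta:=\bH^0(Y,\cK_\beta)$ is finitely generated, and restriction to $U$ embeds it in $\gr^FM$.
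\end{enumerate}
\end{prop}

\begin{proof}
Let $P_\beta=\bR\Gamma(Y,\cK_\beta)$ and let $\overline P_\beta$ be the cone of multiplication by $f$ on $P_\beta$. Their cohomology modules are finitely generated over $T$, since $\pi$ is proper. By Lemma~\ref{lem_vanishing}, $P_\beta$ has no cohomology in positive degrees, and so neither does $\overline P_\beta$.

We first show that the cohomology of $\overline P_\beta$ is supported in codimension $\geq n+1$ in ${\rm Spec}(T)=X\times\A^{n+1}$. Stratify $E$ according to the set of components passing through a point. By generic smoothness and noetherian induction, we can partition the strata into finitely many smooth locally closed subvarieties $W$, each mapping smoothly onto a smooth locally closed subvariety $\pi(W)$ of $X$.

Let $(x,\xi,s)$ be a closed point of the support. Then $f(x)=0$, and $\sigma$ vanishes at $(y,\xi,s)$ for some $y\in\pi^{-1}(x)\subseteq E$. The residue of $\sigma$ along a component $E_i$ through $y$ is $a_is$, so $s=0$. Hence $\sum_i\xi_idx_i$ vanishes at $y$ as a log form. If $W$ contains $y$, then every vector in $T_yW$ is tangent to the stratum of $y$, and so it is the value of a logarithmic vector field. It follows that the covector $\sum_i\xi_idx_i\in T_x^*X$ annihilates $d\pi(T_yW)=T_x\pi(W)$. Thus $s=0$ and $(x,\xi)$ lies in one of finitely many conormal bundles. These have dimension $n$, while $\dim(T)=2n+1$, which gives the bound.

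Next, the operator $\sigma\wedge-$ is self-adjoint up to sign for the pairing (\ref{eq_pairing}). Since $\omega_X$ is trivial, Grothendieck duality for $Y\times\A^{n+1}\to X\times\A^{n+1}$ gives $P_\beta\simeq\bR{\rm Hom}_T(P_{\beta^*},T)[n]$, and therefore
$$\overline P_\beta\simeq\bR{\rm Hom}_T(\overline P_{\beta^*},T)[n+1].$$
What we have shown so far applies also to $\beta^*$. Hence the cohomology modules $N$ of $\overline P_{\beta^*}$ lie in degrees $\leq0$ and are supported in codimension $\geq n+1$. As $T$ is regular, they satisfy ${\rm Ext}_T^a(N,T)=0$ for $a\leq n$. We conclude that $\overline P_\beta$ has no cohomology in negative degrees.

By the long exact sequence of the cone, $f$ is injective on $H^i(P_\beta)$ for $i\leq0$. Therefore $H^i(P_\beta)$ embeds in $H^i(P_\beta)_f=\bH^i(U,\cK_\beta)$, and both assertions follow from (\ref{eq_on_U}).
\end{proof}

\section{The $V$-filtration as a direct image}\label{sec_V}

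In this section we identify the module $K_\beta$.

\begin{prop}\label{prop_V}
For every $\beta\in\Q$, we have $K_\beta=\gr^FV^\beta$ inside $\gr^FM$.
\end{prop}

\begin{proof}
Let $\cC_\beta$ be the complex with the same terms as $\cK_\beta$ and with differential $\nabla=d+\sigma\wedge-$, where $d$ is extended $S$-linearly. This makes sense because $\lceil\beta D\rceil$ is supported on $E$ and $d\sigma=0$. The monomials in $\partial_{x_1},\ldots,\partial_{x_n},s$ form a basis of $\cD[s]$ as a right $R$-module. Replacing $\xi_i$ by $\partial_{x_i}$ thus identifies $S\otimes\cA^j_\beta$ with $\cD[s]\otimes_R\cA_\beta^j$, and
$$\nabla(Q\otimes\eta)=Q\otimes d\eta+sQ\otimes\big(\dlog(g)\wedge\eta\big)-\sum_{i=1}^nQ\partial_{x_i}\otimes(dx_i\wedge\eta).$$
By the Leibniz rule, the right-hand side is the same for $Qh\otimes\eta$ and $Q\otimes h\eta$ when $h\in R$, so the formula holds for all $Q\in\cD[s]$. Hence $\cC_\beta$ is a complex of left $\cD[s]$-modules. We filter it by letting $F_k\cC_\beta$ be the part of weight $\leq k$. Then $F_{-1}\cC_\beta=0$, and since $d$ lowers the weight by $1$, we have $\gr^F\cC_\beta=\cK_\beta$ as complexes of $T$-modules.

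By Proposition~\ref{prop_key}i) and induction on $k$, we have $\bH^i(Y,F_k\cC_\beta)=0$ for $i\neq0$, and the sequences
$$0\to\bH^0(Y,F_{k-1}\cC_\beta)\to\bH^0(Y,F_k\cC_\beta)\to(K_\beta)_k\to0$$
are exact. Passing to the direct limit, we see that $N^\beta:=\bH^0(Y,\cC_\beta)$ is a filtered $\cD[s]$-module with $\gr^FN^\beta=K_\beta$.

Over $U$, the map $Q\otimes h\,dx\mapsto Q\cdot(hf^s)$ vanishes on the image of $\nabla$, because $\partial_{x_i}\cdot(hf^s)=(\partial h/\partial x_i+shf_i/f)f^s$. Composing it with restriction to $U$ gives a filtered $\cD[s]$-linear map $N^\beta\to M$. The associated graded map is the embedding in Proposition~\ref{prop_key}ii). Hence $N^\beta$ is a submodule of $M$, and its filtration is the induced one. It remains to show that $N^\beta=V^\beta$, and we check the conditions listed in Section~\ref{sec_background}.

The complexes $\cC_\beta$ decrease with $\beta$ and depend only on $\lceil\beta D\rceil$. So the filtration $(N^\beta)$ is decreasing, discrete, and left-continuous. It is exhaustive: given $h\in R_f$, for $\beta\ll0$ the form $h\,dx$ is a global section of $\cA_\beta^n$, and then $\C[s]hf^s\subseteq N^\beta$. Condition a) holds because $K_\beta$ is finitely generated over $T$. Condition b) holds because
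$$Q(s)\otimes\eta\mapsto Q(s+1)\otimes g\eta$$
is an isomorphism of complexes $\cC_\beta\to\cC_{\beta+1}$ that induces $t$ on $M$.

For c), we use the usual residue homotopy for logarithmic connections (compare \cite[Section~2]{EV}). Since $N^\beta/N^{\beta+\epsilon}$ embeds in $\bH^0(Y,\cC_\beta/\cC_{\beta+\epsilon})$, it suffices to show that $s+\beta$ is nilpotent on the latter. The divisor $\lceil(\beta+\epsilon)D\rceil$ is obtained from $\lceil\beta D\rceil$ by adding those $E_i$ with $\beta a_i\in\Z$. Adding them one at a time, we see that $\cC_\beta/\cC_{\beta+\epsilon}$ is a successive extension of finitely many complexes
$$\cG=\big(S\otimes\Omega_Y^\bullet(\log E)(-G)\vert_{E_i},\nabla\big),$$
where $G$ is supported on $E$ and has coefficient $\beta a_i$ along $E_i$.

Near a point of $E_i$, choose coordinates $y_1,\ldots,y_n$ such that $E$ is defined by $y_1\cdots y_r$ and $E_i$ by $y_1$. Let $v=y_1\partial_{y_1}$. The contraction $\iota_v$ acts on $\cG$, and Cartan's formula gives
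$$\nabla\iota_v+\iota_v\nabla={\rm Lie}_v+\sigma(v).$$
Now ${\rm Lie}_v$ kills the basis $\dlog(y_1),\ldots,\dlog(y_r),dy_{r+1},\ldots,dy_n$, maps $\cO_Y$ into $y_1\cO_Y$, and multiplies the monomial generating $\cO_Y(-G)$ by $\beta a_i$. It therefore acts on $\cG$ as $\beta a_i$. Moreover, $\sigma(v)\equiv a_is$ modulo $y_1$. Thus $a_i(s+\beta)$ is locally homotopic to zero on $\cG$. It follows that $s+\beta$ kills the cohomology sheaves of the bounded complex $\cG$, and so it is nilpotent on its hypercohomology. This proves c).
\end{proof}

\section{Direct images of log forms and the minimal exponent}\label{sec_final}

We recover the individual sheaves $\cA_\beta^j$ from $\cK_\beta$ by setting $\xi_1,\ldots,\xi_n,s$ equal to $0$.

\begin{proof}[Proof of Theorem~\ref{thm_formula}]
Fix a finite affine open cover of $Y$ and represent $P_\beta=\bR\Gamma(Y,\cK_\beta)$ by the total \v{C}ech complex. This is a bounded complex of free graded $S$-modules. By Proposition~\ref{prop_key}, its only cohomology is $K_\beta$, in degree $0$. Writing $\C=S/(\xi_1,\ldots,\xi_n,s)$, we get an isomorphism
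$$P_\beta\otimes_S\C\simeq K_\beta\otimes_S^{\mathbf L}\C$$
in the derived category of graded $R$-modules, natural in $\beta$. We compare the parts of weight $p$.

Since $\sigma$ becomes $0$ after tensoring with $\C$, on the left we obtain $\bR\Gamma(Y,\cA_\beta^{n-p})[p]$. On the right, we use the Koszul resolution $S\otimes\wedge^\bullet S_1$ of $\C$ and obtain a complex whose term in degree $-i$ is $\wedge^iS_1\otimes(K_\beta)_{p-i}$. By Proposition~\ref{prop_V} and (\ref{eq_grV}), this is $L_p(\beta)[p]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We have $\lceil(\alpha+\epsilon)D\rceil=E+\lfloor\alpha D\rfloor$ and $\lceil\epsilon D\rceil=E$. Since $X$ is affine, Theorem~\ref{thm_formula} identifies $\varphi_q$ with the map induced on $H^q$ by the inclusion
$$L_p(\alpha+\epsilon)\subseteq L_p(\epsilon).$$

Suppose that $\ta(Z)\geq p$. By Theorem~\ref{thm_Saito}, we have $J_k(\alpha+\epsilon)=J_k(\epsilon)=R$ for all $k\leq p-1$. The two complexes thus agree except in their last term, which lies in degree $p$. Hence $\varphi_q$ is an isomorphism for $q\neq p$, and $\varphi_p$ is the inclusion
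$$J_p(\alpha+\epsilon)/I\hookrightarrow J_p(\epsilon)/I,$$
where $I=(f_1,\ldots,f_n,f)$ if $p\geq1$ and $I=0$ if $p=0$. This proves i).

If $\ta(Z)>p$, then Theorem~\ref{thm_Saito} also gives $J_p(\epsilon)=R$. Therefore $\varphi_p$ is an isomorphism if and only if $J_p(\alpha+\epsilon)=R$. By the same theorem, this means that $\ta(Z)\geq p+\alpha+\epsilon$, that is, $\ta(Z)>p+\alpha$. This proves ii).
\end{proof}

\begin{eg}
The proof describes $\varphi_p$ explicitly. If $p\geq1$ and $\ta(Z)>p$, then its target is the Tjurina algebra $R/(f_1,\ldots,f_n,f)$ and its cokernel is $R/J_p(\alpha+\epsilon)$. For instance, let $f=x_1^2+x_2^2+x_3^2$ on $\A^3$, so that $\ta(Z)=3/2$, and let $p=1$. The target of $\varphi_1$ is $\C$, while the source is $\C$ for $\alpha<1/2$ and $0$ for $\alpha\geq1/2$.
\end{eg}

\begin{thebibliography}{MOPW23}

\bibitem[AMPW23]{AMPW}
D.~Arapura, K.~Matsuki, D.~Patel, and J.~W{\l}odarczyk, \emph{A Kawamata--Viehweg type formulation of the logarithmic Akizuki--Nakano vanishing theorem}, Math. Z. \textbf{303} (2023); arXiv:1806.01137.

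\bibitem[Che20]{Chen}
B.~Chen, \emph{Vanishing for Hodge ideals of $\Q$-divisors}, arXiv:2004.05536.

\bibitem[CM25]{CM}
Q.~Chen and M.~Musta\c{t}\u{a}, \emph{A birational description of the minimal exponent}, arXiv:2502.07233.

\bibitem[DY25]{DY}
D.~Davis and R.~Yang, \emph{On the Hodge and $V$-filtrations of mixed Hodge modules}, arXiv:2503.16619.

\bibitem[EV92]{EV}
H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar, vol.~20, Birkh\"auser, 1992.

\bibitem[Hac04]{Hacon}
C.~Hacon, \emph{A derived category approach to generic vanishing}, J. Reine Angew. Math. \textbf{575} (2004), 173--187.

\bibitem[JKSY22]{JKSY}
S.-J.~Jung, I.-K.~Kim, M.~Saito, and Y.~Yoon, \emph{Higher Du Bois singularities of hypersurfaces}, Proc. Lond. Math. Soc. \textbf{125} (2022), 543--567.

\bibitem[Kas76]{Kashiwara}
M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. \textbf{38} (1976), 33--53.

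\bibitem[MOPW23]{MOPW}
M.~Musta\c{t}\u{a}, S.~Olano, M.~Popa, and J.~Witaszek, \emph{The Du Bois complex of a hypersurface and the minimal exponent}, Duke Math. J. \textbf{172} (2023), 1411--1436.

\bibitem[MP19]{MP19}
M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\Q$-divisors: birational approach}, J. \'Ec. polytech. Math. \textbf{6} (2019), 283--328.

\bibitem[MP20]{MP20}
M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge ideals for $\Q$-divisors, $V$-filtration, and minimal exponent}, Forum Math. Sigma \textbf{8} (2020), e19.

\bibitem[RG71]{RG}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem[Sai88]{Saito88}
M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[Sai94]{Saito94}
M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France \textbf{122} (1994), 163--184.

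\bibitem[Sai16]{Saito16}
M.~Saito, \emph{Hodge ideals and microlocal $V$-filtration}, arXiv:1612.08667.

\bibitem[SY23]{SY}
C.~Schnell and R.~Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

\end{thebibliography}

\end{document}
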